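\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}
\newcommand{\E}[1]{\operatorname{\mathbf{E}}\left[#1\right]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\topic}[1]{\par\medskip\noindent{\bf #1}\par\smallskip\noindent}

\begin{document}

\title{Mobile Geometric Graphs, and the Tradeoff between Hops and Delay in Mobile Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mobile network can deliver a message by letting its nodes carry it and hand it on when they meet. Carrying costs time and every handover costs a transmission. We determine the tradeoff between the two in the {\it mobile geometric graph} model, in which Poisson nodes in $\R^d$, $d\ge2$, move as Brownian motions of variance $s^2$. Two given nodes can almost surely communicate in $k$ hops, whatever their distance, if and only if $k\ge d/2$. If they start at distance $L$ and $d/2<k=o(L)$, the least possible delay is asymptotic to
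$$\frac{L^2}{2s^2(2k-d)\log(L/k)},$$
at every density of nodes and for every transmission range. For fixed $k>d/2$ the fluctuations of the delay are Gaussian, and at a fixed distance the probability that it exceeds $t$ is $\exp(-(\frac{2k-d}{16}+o(1))\log^2t)$. As an application we find the time needed for a $k$-hop broadcast in a network of $n$ nodes, which is asymptotic to an explicit multiple of $n^{2/d}/\log n$.
\end{abstract}

\section{Introduction}

In a sparse mobile network there is usually no path between two given nodes at a given moment. Messages get through all the same, because a node can keep a message until its motion brings it into range of another node. Protocols that rely on this usually limit the number of times a message may be forwarded. The best known is the scheme of Grossglauser and Tse~\cite{GT}, which allows two hops. At the other extreme is unrestricted flooding, which is the subject of most rigorous work on the spread of information among moving particles. This paper is about the range between these extremes.

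We use the {\it mobile geometric graph} (MGG) model of Sinclair and Stauffer~\cite{SS}, a version of the dynamic Boolean model of~\cite{BMW}. At time $0$ the nodes form a Poisson point process of intensity $\lambda$ in $\R^d$. They move as independent Brownian motions of variance $s^2$ and are observed at integer times. Two nodes {\it meet} at time $t$ if they are then within distance $r$ of each other. The parameters $\lambda,r,s>0$ and $d\ge2$ are arbitrary constants. In particular, $\lambda$ may lie on either side of the percolation threshold.

Add a source $u$ and a destination $v$, which start at distance $L>r$ and move independently in the same way. A {\it route} with $j$ hops is a sequence of nodes $u=w_0,w_1,\dots,w_j=v$ together with times $t_1\le\dots\le t_j$ such that $w_{i-1}$ meets $w_i$ at time $t_i$. The route {\it arrives} at time $t_j$, and $w_1,\dots,w_{j-1}$ are its {\it relays}. The {\it delivery time} $T_k$ is the earliest arrival time of a route with at most $k$ hops, and is infinite if there is no such route. No protocol restricted to $k$ hops can deliver before time $T_k$. Flooding with a hop counter delivers at exactly this time, and needs no knowledge of positions or of future motion.

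Among the open questions in~\cite{SS} are how long two given nodes need in order to communicate, and what becomes of the broadcast time when hops are rationed. We answer both for a limit on the total number of hops along a route.

\subsubsection*{Results}
{\bf Number of hops.}\ \ The first question is how many hops are needed if time is no object (Section~\ref{sec:hops}).

\begin{theorem}\label{thm:hops}
If $k\ge d/2$, then $T_k<\infty$ almost surely for every $L$. If $k<d/2$, then $\pr{T_k<\infty}=O(L^{2k-d})$ as $L\to\infty$.
\end{theorem}

Thus the two-hop scheme reaches every destination precisely when $d\le4$.

\par\medskip\noindent
{\bf Delivery time.}\ \ Our main result gives the whole tradeoff between hops and delay, from a constant number of hops up to any sublinear number (Section~\ref{sec:delay}).

\begin{theorem}\label{thm:delay}
Let $k=k(L)$ satisfy $k>d/2$ and $k=o(L)$, and put
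$$T^*=\frac{L^2}{2s^2(2k-d)\log(L/k)}.$$
Then $T_k/T^*\to1$ in probability as $L\to\infty$. If $k$ is fixed, then moreover
$$\sqrt{(k-d/2)\log L}\,\left(\frac{T_k}{T^*}-1\right)$$
converges in distribution to a standard normal variable.
\end{theorem}

Neither $\lambda$ nor $r$ appears in the formula, so the percolation transition has no effect to first order. The theorem also shows that a delay of order $L$ requires of order $L$ hops.

The formula has a simple explanation. In time $t$ a node meets roughly $t$ others, and the luckiest of these then travels $\sqrt{2\log t}$ standard deviations in the right direction. Each hop therefore multiplies the number of available routes by about $t$, while finding one particular node costs a factor $t^{d/2}$. For fixed $k$ the message can thus be delivered to any node within distance about $s\sqrt{(2k-d)\,t\log t}$.

The work lies in showing that this count is achieved. For fixed $k$ we spend most hops on transport, and the last few on multiplying the number of copies near the destination. For growing $k$ we must also use many relays drawn from one Poisson process. We do this by assigning a disjoint set of {\it trajectories} to each step of the route. This makes the steps independent without a multi-scale argument.

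\par\medskip\noindent
{\bf Tail of the delivery time.}\ \ Without a hop limit, the communication time in a supercritical network has a stretched exponential tail or better~\cite{SS,PSSS}. A hop limit changes this (Section~\ref{sec:tail}).

\begin{theorem}\label{thm:tail}
For fixed $k>d/2$ and $L>r$,
$$\pr{T_k>t}=\exp\left(-\left(\frac{2k-d}{16}+o(1)\right)\log^2t\right)\qquad\text{as }t\to\infty.$$
\end{theorem}

The cheapest way to delay the message is for the destination to stay just outside the growing region described above.

For an application, consider the MGG on a torus of volume $n/\lambda$, with an added source $u$. Let $T_{\rm bc}^{(k)}$ be the first time by which every node has been reached from $u$ in at most $k$ hops.

\begin{corollary}\label{cor:bc}
For fixed $k>d/2$, the ratio of $T_{\rm bc}^{(k)}$ to
$$\frac{d^2\,(n/\lambda)^{2/d}}{8s^2(2k-d)\log n}$$
tends to $1$ in probability as $n\to\infty$.
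\end{corollary}

With unlimited hops, the broadcast time above the percolation threshold is polylogarithmic~\cite{SS,PSSS}.

We should be plain about what is not proved here. The question about hops in~\cite{SS} limits them per time step, whereas we limit them per route. We do not address the conjecture of~\cite{SS} on the percolation time. We also do not determine the delay when $k=d/2$ or when $k$ is proportional to $L$.

\subsubsection*{Related work}
Detection, coverage and percolation in the MGG model were studied in~\cite{SS,PSSS}; see~\cite{GG} for a scale-free variant. Kesten and Sidoravicius~\cite{KS1,KS2} proved linear growth and a shape theorem for a rumor spreading among Poisson random walks. Broadcasting below the percolation threshold is treated in~\cite{PPPU,LLMSW}, and upper bounds on the speed of information in~\cite{JMR}. None of these results limits the length of a route.

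In networking, the work that follows~\cite{GT} compares delay with throughput, mostly at the level of orders of magnitude; see~\cite{EMPS}, and~\cite{LSMS} for Brownian nodes. The closest precedent for our question is due to Chaintreau et al.~\cite{CMMD}. They count paths with a given delay and number of hops in a model with independent contacts and no geometry.

Theorem~\ref{thm:hops} is a time-ordered analogue of a result of Procaccia and Tykesson~\cite{PT} and R\'ath and Sapozhnikov~\cite{RS}, according to which any two points of a random interlacement are joined by $\lceil d/2\rceil$ trajectories. An earlier result of this type, for spanning forests, is in~\cite{BKPS}. Our Lemma~\ref{lem:meet} is a localized form of the detection estimate of~\cite{SS}.

\section{Preliminaries}

Rescaling space changes $\lambda$, $r$ and $L$ by constant factors, which does not affect our statements. We therefore take $s=1$. Times are integers, and a {\it walk} is a random walk with standard Gaussian steps. We write $B_\rho$ for the ball of radius $\rho$ about the origin, $\mathbf e_1,\mathbf e_2$ for the first two coordinate vectors, and
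$$b=|B_r|,\qquad h=k-d/2.$$
Unless stated otherwise, $u(0)=0$ and $v(0)=L\mathbf e_1$. Positive constants $c,C$ may change from line to line. They depend on $d,\lambda,r$, and on $k$ when $k$ is fixed. ``W.h.p.'' means with probability tending to $1$.

\topic{The Poisson process of paths}%
Let $\nu$ be the measure on paths obtained by starting a walk from a point distributed according to Lebesgue measure. The nodes form a Poisson process $\Pi$ of intensity $\lambda\nu$. Under $\nu$, the position $w(t)$ has Lebesgue measure as its distribution for every $t$. Given $w(t)$, the path after time $t$ and the reversed path before time $t$ are independent walks. We use the Mecke formula and the other standard properties of Poisson processes~\cite{LP}. In particular, we often split $\Pi$ at random into independent Poisson processes, which we call {\it colors}.

We will select nodes from sets of paths that have finite measure and are defined by the positions up to some time $t$. We always select in lexicographic order of the starting points. Given all paths up to time $t$, the selected nodes then continue as independent walks.

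\topic{Counting routes}%
All our lower bounds on $T_k$ come from the following estimate.

\begin{lemma}\label{lem:count}
There is a constant $C$, independent of $k$, with the following property. For $k,t\ge1$, the conditional probability given $v$ that some route with at most $k$ hops arrives at time $t$ is at most
$$C^k\,(1+t/k)^{k-1}\,t^{-d/2}\exp\left(-\frac{(|v(t)|-kr)_+^2}{2t}\right).$$
\end{lemma}
\begin{proof}
By removing loops we may assume that the relays are distinct. Fix $j\le k$ and times $0\le t_1\le\dots\le t_{j-1}\le t$. The paths that meet a given node at time $t_i$ have measure $b$, and their position at that time is uniform in a ball of radius $r$. By the Mecke formula, the expected number of routes with these times is
$$(\lambda b)^{j-1}\pr{\,|W_t+U_1+\dots+U_{j-1}-v(t)|\le r\;\middle|\;v},$$
where $W$ is a walk from the origin and the $U_i$ are independent and uniform in $B_r$. The probability here is at most $b(2\pi t)^{-d/2}\exp(-(|v(t)|-kr)_+^2/2t)$.

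There are at most $(t+k)^{j-1}/(j-1)!$ choices of the times. With $\Lambda=\max(1,\lambda b)$, the quantity $(\Lambda(t+k))^{j-1}/(j-1)!$ increases with $j$ for $j\le k$. Its sum over $j$ is therefore at most $ke^k\Lambda^{k-1}(1+t/k)^{k-1}$.
\end{proof}

\topic{Parking}%
A {\it window} is a time interval $[a,a+\theta]$, where $\theta$ is a large integer. A path is {\it parked} at $z$ in this window if it lies in $z+B_{\sqrt\theta}$ at all times of the window.

\begin{lemma}\label{lem:park}
(i) With probability at least $1-e^{-cM}$, a walk is parked in at least one of $M$ consecutive windows, at its position at the start of that window.

(ii) Let $\tau\ge\theta$. A walk that is in $x+B_{\sqrt\theta}$ at time $0$ is parked at $y$ in $[\tau,\tau+\theta]$ with probability at least
$$c\,(\theta/\tau)^{d/2}\exp\left(-\frac{(|x-y|+2\sqrt\theta)^2}{2\tau}\right).$$
\end{lemma}
\begin{proof}
A Brownian motion stays within distance $\sqrt\theta/2$ of its starting point for time $\theta$ with a probability that depends only on $d$. This gives (i) by independence of increments. For (ii), multiply this probability by that of being in $y+B_{\sqrt\theta/2}$ at time $\tau$.
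\end{proof}

\topic{Meetings}%
Fix a window $I=[a,a+\theta]$ and a point $z$. For a path $g$, let $H(g)$ be the set of paths $w$ that meet $g$ at some time in $I$ and satisfy $w(a),w(a+\theta)\in z+B_{\sqrt\theta}$. Put $\Psi=\log\theta$ if $d=2$, and $\Psi=1$ if $d\ge3$.

\begin{lemma}\label{lem:meet}
(i) We have $\nu(H(g))\le C\theta$ for every $g$. If $g$ is parked at $z$ in $I$, then $\nu(H(g))\ge c\theta/\Psi$.

(ii) A walk that is in $z+B_{\sqrt\theta}$ at time $a-\theta$ meets $g$ in $I$ with probability at most $C\theta^{1-d/2}$. If $g$ is parked at $z$ in $I$, this probability is at least $c\theta^{1-d/2}/\Psi$.
\end{lemma}
\begin{proof}
The upper bounds are union bounds over the times in $I$.

Now let $g$ be parked, and let $N(w)$ count the meetings of $w$ with $g$ in the middle third of $I$. Given a meeting at such a time, the forward and backward paths are independent walks. Each of them is in $z+B_{\sqrt\theta}$ at the corresponding end of $I$ with probability at least $c$. Hence $\int_{H(g)}N\,d\nu\ge c\theta$. On the other hand,
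$$\int N^2\,d\nu\le 2b\theta\Big(1+\sum_{m=1}^{\theta}b(2\pi m)^{-d/2}\Big)\le C\theta\Psi.$$
The Cauchy--Schwarz inequality gives the lower bound in (i). The lower bound in (ii) follows, because the density of the walk at time $a$ is at least $c\theta^{-d/2}$ on $z+B_{\sqrt\theta}$.
\end{proof}

The next lemma says that one hop multiplies the number of copies of the message by about $\theta$, as long as there are not too many of them.

\begin{lemma}\label{lem:fan}
Let $g_1,\dots,g_N$ be in $z+B_{\sqrt\theta}$ at time $a-\theta$ and continue as independent walks. With probability at least $1-C/N-CN\theta^{1-d/2}\Psi$,
$$\nu\big(H(g_1)\cup\dots\cup H(g_N)\big)\ge cN\theta/\Psi.$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:park}(ii) and Chebyshev's inequality, with probability at least $1-C/N$ at least $cN$ of the walks are parked at $z$ in $I$. In that case $\sum_i\nu(H(g_i))\ge cN\theta/\Psi$.

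For $i\ne j$, the two upper bounds of Lemma~\ref{lem:meet} give $\E{\nu(H(g_i)\cap H(g_j))}\le C\theta^{2-d/2}$. By Markov's inequality, the sum of all these pairwise overlaps is at most half of the above lower bound, except with probability $CN\theta^{1-d/2}\Psi$. Bonferroni's inequality completes the proof.
\end{proof}

\section{Number of hops}\label{sec:hops}

Here we prove Theorem~\ref{thm:hops}. Let $k<d/2$ and $L\ge4kr$. No route with at most $k$ hops arrives at time $0$. For $t\ge1$ we average Lemma~\ref{lem:count} over $v$, distinguishing whether or not $|v(t)-v(0)|\le L/2$. This gives
$$\pr{T_k<\infty}\le C\sum_{t\ge1}t^{k-1-d/2}e^{-cL^2/t}=O(L^{2k-d}).$$

For $k>d/2$ the claim follows from Theorem~\ref{thm:tail}, whose proof does not use this section. For $k=1$ and $d=2$ it is the recurrence of the planar walk $u-v$. There remains the case $d=2k\ge4$, in which $\Psi=1$.

Let $I_j=[(2j-1)\theta,2j\theta]$. Call $\theta$ {\it good} if $u$ is parked at $0$ in $I_1$ and $v$ is parked at $0$ in $I_k$. By Lemma~\ref{lem:park}(ii), each large $\theta$ is good with probability at least $c$. By Fatou's lemma and the Hewitt--Savage zero--one law, almost surely infinitely many $\theta$ are good. Condition on such paths $u$ and $v$.

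Let $E_n$ be the event that there is a route with at most $k$ hops, none of whose relays starts in $B_n$. We bound its probability from below, uniformly in $n$. Discard the nodes that start in $B_n$ and split the others into $k-1$ colors. Discarding them lowers the measure of any set of paths by at most $|B_n|$, which is negligible in what follows as $\theta\to\infty$.

Take a large good $\theta$. By Lemma~\ref{lem:meet}(i), w.h.p.\ at least $c\theta$ nodes of the first color meet $u$ in $I_1$ and are in $B_{\sqrt\theta}$ at the end of $I_1$. Now let $j\le k-2$, and suppose that we have selected $N$ nodes, with $N$ of order $\theta^j$, that were reached in $j$ hops and are in $B_{\sqrt\theta}$ at the end of $I_j$. Since $N\theta^{1-d/2}\to0$, Lemma~\ref{lem:fan} applies in $I_{j+1}$. W.h.p.\ it provides $c\theta^{j+1}$ nodes of the next color, reached in $j+1$ hops, that are in $B_{\sqrt\theta}$ at the end of $I_{j+1}$.

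We end with $c\theta^{k-1}$ nodes. By Lemma~\ref{lem:meet}(ii), each of them independently meets $v$ in $I_k$ with probability at least $c\theta^{1-k}$. So $E_n$ has conditional probability at least $c$, where $c$ does not depend on $n$.

The events $E_n$ decrease, and $E_n$ depends only on the nodes that start outside $B_n$. By Kolmogorov's zero--one law their intersection has conditional probability $1$. This proves Theorem~\ref{thm:hops}.

\section{Delivery time}\label{sec:delay}

The proof of Theorem~\ref{thm:delay} rests on the following converse to Lemma~\ref{lem:count}. It will be used again for the tail and for broadcasting. We prove it at the end of the section.

\begin{proposition}\label{pro:reach}
Fix $k>d/2$. There are constants $K,c>0$ such that, for all large $t$ and all starting points of $u$ and $v$,
$$\pr{\frac{|v(t)-u(0)|^2}{2t}\le h\log t-K\log\log t\ \text{ and }\ T_k>t+\frac{t}{\log t}}\le e^{-c\log^3t}.$$
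\end{proposition}

By passing to subsequences, it is enough to prove Theorem~\ref{thm:delay} when $k$ is fixed and when $k\to\infty$.

\subsubsection*{A fixed number of hops}
Put $T_0=L^2/(4h\log L)$ and $\sigma=(h\log L)^{-1/2}$. Then $T^*/T_0=1+O(\sigma^2)$ and $\sqrt{T_0}=L\sigma/2$. The variable
$$\xi=\langle v(\lfloor T_0\rfloor)-v(0),\mathbf e_1\rangle/\sqrt{T_0}$$
is asymptotically standard normal. By Lemma~\ref{lem:gauss}, w.h.p.
$$\max_{t\le2T_0}|v(t)-v(0)|\le L\sigma^{3/4},\qquad\max_{|t-T_0|\le T_0\sqrt\sigma}|v(t)-v(\lfloor T_0\rfloor)|\le L\sigma^{9/8}.$$
We work on this event. For $|t-T_0|\le T_0\sqrt\sigma$ it gives
\begin{equation}\label{eq:exp}
\frac{|v(t)|^2}{2t}=2h\log L\cdot\frac{T_0}{t}\left(1+\sigma\xi+O(\sigma^{9/8})\right).
\end{equation}
Fix $x\in\R$ and $\epsilon>0$, and let $t_x=\lfloor T_0(1+x\sigma)\rfloor$.

Suppose that $\xi\ge x+\epsilon$. Then for large $L$,
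$$\frac{(|v(t)|-kr)_+^2}{2t}\ge2h\log L+\frac\epsilon\sigma\qquad\text{for all }1\le t\le t_x.$$
For $t\ge T_0(1-\sqrt\sigma)$ this follows from~\eqref{eq:exp}, and for smaller $t$ from $|v(t)|\ge L(1-\sigma^{3/4})$. By Lemma~\ref{lem:count}, the conditional probability that $T_k\le t_x$ is at most
$$CL^{-2h}e^{-\epsilon/\sigma}\sum_{t\le t_x}t^{h-1}\le Ce^{-\epsilon/\sigma}\to0.$$

Suppose instead that $\xi\le x-\epsilon$. Then~\eqref{eq:exp} gives $|v(t_x)|^2/2t_x\le2h\log L-\epsilon/\sigma$. Since $\log t_x=2\log L-O(\log\log L)$, this is at most $h\log t_x-K\log\log t_x$. By Proposition~\ref{pro:reach}, outside an event of vanishing probability we have $T_k\le t_x(1+1/\log t_x)\le t_{x+\epsilon}$.

As $x$ and $\epsilon$ were arbitrary, $(T_k/T_0-1)/\sigma$ converges in distribution to a standard normal variable. This proves both assertions of the theorem for fixed $k$.

\subsubsection*{A growing number of hops}
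Now let $k\to\infty$ with $\ell=L/k\to\infty$, so that $T^*\sim L^2/(4k\log\ell)$. Fix $\epsilon\in(0,1)$.

We begin with the lower bound. Let $T=(1-\epsilon)T^*$. Since $T=o(L^2)$ and $k=o(L)$, w.h.p.\ $|v(t)|-kr\ge(1-o(1))L$ for all $t\le T$. Also $1+T/k\le\ell^2$ for large $L$. We sum Lemma~\ref{lem:count} over $t\le T$, using $\sum_{t\le T}t^{-d/2}\le T\le k\ell^2$. The conditional probability that $T_k\le T$ is then at most
$$kC^k\ell^{2k}\exp\left(-\frac{(2-o(1))k\log\ell}{1-\epsilon}\right)\to0.$$

For the upper bound we build a route. Let $k_0=\lfloor d/2\rfloor+1$, and let $n$ be the largest even integer with $n\le k-k_0$. Put
$$D=\frac Ln,\qquad\tau=\left\lceil\frac{(1+\epsilon)D^2}{4\log D}\right\rceil,\qquad\theta=\left\lfloor\frac{\tau}{\log^2\tau}\right\rfloor.$$
Then $D\to\infty$ and $n\tau=(1+\epsilon+o(1))T^*$. The first $n$ relays will each carry the message a distance $D$ in time $\tau$. Split $\Pi$ into three colors, numbered $0,1,2$.

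By Lemma~\ref{lem:park}(i), w.h.p.\ $u$ is parked at $x=u(a_0)$ in some window $[a_0,a_0+\theta]$ with $a_0\le\tau$. Condition on such a path $u$, and let $a_i=a_0+i\tau$. A {\it site} is a pair $(i,j)$ with $0\le i\le n$, $|j|\le\min(i,n-i)$ and $i+j$ even. Its {\it parents} are the sites among $(i-1,j\pm1)$. Its location is
$$z_{ij}=x+iD\mathbf e_1+3j\sqrt\theta\,\mathbf e_2.$$
For $i\ge1$, let $A_{ij}$ be the set of paths $w$ such that
\begin{enumerate}
\item[(a)] $w$ is parked at $z_{ij}$ in $[a_i,a_i+\theta]$, and
\item[(b)] $\langle w(a_{i'})-x,\mathbf e_1\rangle>i'D+\sqrt\theta$ for all $1\le i'\le i-2$.
\end{enumerate}
Two such sets with the same $i$ are disjoint by (a). If $i'\le i-2$, then condition (a) for $A_{i'j'}$ contradicts condition (b) for $A_{ij}$. Let $\Pi_{ij}$ consist of the nodes of color $i\bmod 2$ that lie in $A_{ij}$. It follows that the processes $\Pi_{ij}$ are independent.

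We now assign {\it carriers} to sites, in increasing order of $i$. The carrier of $(0,0)$ is $u$. If some parent $(i-1,j')$ of $(i,j)$ has a carrier $g$, we choose one such parent. We form $H(g)$ for the window $[a_{i-1},a_{i-1}+\theta]$ and the point $z_{i-1,j'}$. If $\Pi_{ij}$ has a node in $H(g)$, we select one as the carrier of $(i,j)$. A carrier at level $i$ thus receives the message in $i$ hops, before time $a_i$.

To estimate $\nu(H(g)\cap A_{ij})$, note first that $g$ is parked, so that $\nu(H(g))\ge c\theta/\log\theta$. Given the path of $w\in H(g)$ in the window, its past and future are independent walks. By Lemma~\ref{lem:park}(ii), its future satisfies (a) with probability at least
$$c(\theta/\tau)^{d/2}\exp\left(-\frac{(D+5\sqrt\theta)^2}{2(\tau-\theta)}\right)=\tau^{-1/(1+\epsilon)-o(1)}.$$
If its past violates (b) at $i'=i-1-m$, then the backward walk has moved at least $mD-2\sqrt\theta\ge mD/2$ in direction $-\mathbf e_1$ in time $m\tau$. So (b) fails with probability at most $\sum_{m\ge1}\exp(-mD^2/8\tau)\le1/2$. Altogether,
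$$\nu(H(g)\cap A_{ij})\ge\tau^{\epsilon/(1+\epsilon)-o(1)}\to\infty.$$

Hence each site that we examine receives a carrier with conditional probability at least $p=1-o(1)$, whatever happened at the sites examined before. The set of sites with carriers therefore dominates the cluster of $(0,0)$ in oriented site percolation with parameter $p$. By Lemma~\ref{lem:op}, w.h.p.\ the site $(n,0)$ has a carrier.

At time $a_n+\theta$ this carrier is within distance $\sqrt\theta$ of $x+L\mathbf e_1$. Its distance from $v$, divided by $\sqrt{T^*}$, is therefore bounded in probability. From that time on it moves as a walk independent of $v$ and of color $2$. Apply Proposition~\ref{pro:reach} to this carrier, $v$ and the nodes of color $2$, with $k_0$ hops and $t=\lceil\epsilon T^*\rceil$. W.h.p.\ it completes the route within a further time $2\epsilon T^*$. The route has at most $n+k_0\le k$ hops and arrives by time $(1+4\epsilon)T^*$.

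This proves Theorem~\ref{thm:delay}, subject to the proposition.

\subsubsection*{Proof of Proposition~\ref{pro:reach}}
Let $\theta=\lfloor t/\log^8t\rfloor$ and $M=\lceil\log^3t\rceil$. By Lemmas~\ref{lem:park}(i) and~\ref{lem:gauss}, the following hold except with probability $e^{-c\log^3t}$. The node $u$ is parked in one of the $M$ windows that follow time $0$, and $v$ is parked in one of the $M$ windows that follow time $t$. Moreover, neither node moves more than $\sqrt t/\log t$ during its $M$ windows.

Condition on paths $u,v$ that have these properties and satisfy the first inequality in the proposition. Then $u$ is parked at a point $x$ in a window $[a,a+\theta]$, and $v$ is parked at a point $y$ in a window $[a+\Delta,a+\Delta+\theta]$. The second window ends before time $t+t/\log t$. We have $\Delta=t+O(t/\log^5t)$ and
\begin{equation}\label{eq:budget}
\frac{|x-y|^2}{2\Delta}\le h\log t-K\log\log t+O(1).
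\end{equation}

Split $\Pi$ into $M$ independent groups. It is enough to show that a single group contains a route between these two windows w.h.p., since then all groups fail with probability at most $e^{-M}$. Split the group into $k-1$ colors, one for each relay. Each color has intensity $\lambda'\ge c/\log^3t$.

Put $f=\lfloor d/2\rfloor$ and $m=k-f\ge1$. The first $m$ relays transport the message from $x$ to $y$, and the other $f-1$ multiply it.

\medskip\noindent{\it Transport.}
Let $\gamma_i=1$ for $i<m$, and let $\gamma_m=1+f-d/2\in\{1/2,1\}$. Then $\sum_i\gamma_i=h$. Choose integers $\tau_i=\gamma_i\Delta/h+O(\theta)$ with sum $\Delta-(m+2f)\theta$. Starting from $a_0=a$ and $z_0=x$, define
$$a_i=a_{i-1}+\theta+\tau_i,\qquad z_i=z_{i-1}+\gamma_i(y-x)/h.$$
Thus $z_m=y$ and $a_m+2f\theta=a+\Delta$. Since $|x-y|^2=O(t\log t)$ and $\theta\log t=o(t)$, inequality~\eqref{eq:budget} gives
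$$\frac{(|z_i-z_{i-1}|+2\sqrt\theta)^2}{2\tau_i}\le\gamma_i\log t-\frac{K}{2h}\log\log t+O(1).$$

Suppose that a node $g$ holding the message is parked at $z_{i-1}$ in $[a_{i-1},a_{i-1}+\theta]$; for $i=1$ we take $g=u$. Consider the nodes of color $i$ that lie in $H(g)$ and are parked at $z_i$ in $[a_i,a_i+\theta]$. By Lemmas~\ref{lem:meet}(i) and~\ref{lem:park}(ii), their number is Poisson with mean at least
$$c\lambda'\,\frac{\theta}{\log\theta}\left(\frac\theta t\right)^{d/2}t^{-\gamma_i}(\log t)^{K/2h}\ \ge\ c\,t^{1-\gamma_i}(\log t)^{K/2h-12-4d}.$$
Take $K=2h(13+4d+13f)$, so that the last exponent is $13f+1$. Then w.h.p.\ each step $i<m$ provides a relay. Step $m$ provides at least $N_0$ relays, where
$$N_j=\left\lceil t^{d/2-f+j}(\log t)^{13(f-j)}\right\rceil,\qquad0\le j\le f-1.$$

\medskip\noindent{\it Multiplication.}
Let $I_j=[a_m+2j\theta,a_m+(2j+1)\theta]$. Suppose that we have selected $N_j$ nodes, reached in $m+j$ hops, that are in $y+B_{\sqrt\theta}$ at the end of $I_j$. We have just arranged this for $j=0$.

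If $j\le f-2$, then $N_j\to\infty$ and $N_j\theta^{1-d/2}\Psi\le t^{-1+o(1)}$. So Lemma~\ref{lem:fan} applies in $I_{j+1}$. Consider the nodes of the next color that meet one of our nodes in $I_{j+1}$ and are in $y+B_{\sqrt\theta}$ at both ends of that window. W.h.p.\ their number is Poisson with mean at least $cN_jt/\log^{12}t$. Hence w.h.p.\ there are at least $N_{j+1}$ of them.

We thus reach $N_{f-1}\ge t^{d/2-1}\log^{13}t$ nodes in $k-1$ hops. The node $v$ is parked at $y$ in $I_f$. By Lemma~\ref{lem:meet}(ii), each of our nodes independently meets $v$ in $I_f$ with probability at least $ct^{1-d/2}/\log t$. W.h.p.\ one of them does, which proves the proposition.

\section{Tail of the delivery time}\label{sec:tail}

We now prove Theorem~\ref{thm:tail}. The constant in the exponent is $h/8$.

\subsubsection*{Upper bound}
Fix $0<h'<h$ and a small $\epsilon>0$, and put $\rho(x)=\sqrt{2h'x\log x}$. Let $t_0=0$, and let $t_j=\lceil t^\epsilon(1+\epsilon)^j\rceil$ for $1\le j\le J$, where $J=O(\log t)$ is the largest index with $t_J\le t/2$. Applying Proposition~\ref{pro:reach} at each time $t_j$ gives
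\begin{equation}\label{eq:flee}
\pr{T_k>t}\le Je^{-c\epsilon^3\log^3t}+\pr{|v(t_j)|\ge\rho(t_j)\text{ for }1\le j\le J}.
\end{equation}
The first term is negligible. To bound the second, write
$$\delta_j=t_j-t_{j-1},\qquad X_j=|v(t_j)-v(t_{j-1})|,\qquad\alpha_j=\frac{\rho(t_j)}{2t_j}.$$
The function $\rho(x)/2x$ is decreasing for $x\ge e$ and is at most $\rho'(x)$. Also $\rho(t_1)\ge2L$ for large $t$. On the last event in~\eqref{eq:flee} we therefore have, for every $j$,
$$\sum_{i\le j}X_i\ge\rho(t_j)-L\ge\sum_{i\le j}\alpha_i\delta_i.$$
Multiply by $\alpha_j-\alpha_{j+1}\ge0$, with $\alpha_{J+1}=0$, and sum over $j$. This yields
$$\sum_j\alpha_jX_j\ge S,\qquad\text{where }S=\sum_j\alpha_j^2\delta_j.$$

The $X_j$ are independent, and
$$\alpha_jX_j\le\frac{(1+\epsilon)\alpha_j^2\delta_j}2+\frac{X_j^2}{2(1+\epsilon)\delta_j}.$$
The exponential of the last term has a finite mean $C_\epsilon$, which does not depend on $j$. By Markov's inequality, the last probability in~\eqref{eq:flee} is at most $C_\epsilon^J\exp(-(1-\epsilon)S/2)$. Finally, $t_j/t_{j-1}\le1+2\epsilon$ for $j\ge2$, so that
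$$S=\frac{h'}2\sum_j\frac{\log t_j}{t_j}\,\delta_j\ge\frac{h'}{2(1+2\epsilon)}\int_{t_1}^{t_J}\frac{\log x}x\,dx=\frac{h'(1-\epsilon^2-o(1))}{4(1+2\epsilon)}\log^2t.$$
Letting $\epsilon\to0$ and $h'\to h$ gives the upper bound.

\subsubsection*{Lower bound}
Fix $h''>h'>h$ and $\epsilon>0$. For $R\ge kr$, let $F$ be the event that
$$|v(i)|\ge R+\sqrt{2h'i\log(i+1)}\qquad\text{for all }1\le i\le t.$$
On $F$, Lemma~\ref{lem:count} shows that the conditional probability of an arrival at some time in $[1,t]$ is at most
$$C\sum_{i\ge1}i^{h-1-h'}e^{-(R-kr)^2/2i}.$$
By dominated convergence we can fix $R$ so that this is at most $e^{-\lambda b}/2$. With probability $e^{-\lambda b}$, independently of $v$, the source meets no node of $\Pi$ at time $0$. Since $L>r$, there is then no arrival at time $0$. Hence
$$\pr{T_k>t}\ge\tfrac12e^{-\lambda b}\pr F.$$

Let $\phi(0)=0$ and $\phi(i)=R'+\sqrt{2h''i\log(i+1)}$ for $i\ge1$. Let $Q$ be the law of the first $t$ steps of $v+\phi\mathbf e_1$. By the law of the iterated logarithm we can choose $R'$, independently of $t$, so that $Q(F)\ge1-\epsilon$. The relative entropy of $Q$ with respect to the law of $v$ is
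$$\frac12\sum_{i=1}^t(\phi(i)-\phi(i-1))^2=\left(\frac{h''}8+o(1)\right)\log^2t.$$
Lemma~\ref{lem:ent} now gives $\log\pr F\ge-(h''/8+o(1))(1-\epsilon)^{-1}\log^2t$. Letting $\epsilon\to0$ and $h''\to h$ completes the proof of Theorem~\ref{thm:tail}.

\section{Broadcast time}

It remains to prove Corollary~\ref{cor:bc}. Let $\ell=(n/\lambda)^{1/d}$ be the side of the torus, and let $L=\sqrt d\,\ell/2$ be its diameter. The quantity in the corollary is asymptotic to $T_0=L^2/(4h\log L)$. Fix $\epsilon\in(0,1)$.

We first observe that Proposition~\ref{pro:reach} holds on the torus for $t\le\ell^2$, with the torus distance. In its proof, choose lifts of $x$ and $y$ to $\R^d$ that realize this distance. Each color is examined only on the paths that lie in one prescribed ball of radius $\sqrt\theta=o(\ell)$ at one prescribed time. If we lift these paths through that ball, they form the same Poisson process as in $\R^d$. A meeting of lifts is a meeting on the torus, so the proof goes through.

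Take $t=\lceil(1+\epsilon)T_0\rceil$. Every point of the torus is within distance $L$ of $u(0)$, and $L^2/2t\le h\log t-K\log\log t$ for large $n$. By the Mecke formula and the proposition, the expected number of nodes not reached by time $t+t/\log t$ is at most $ne^{-c\log^3t}\to0$. This gives the upper bound.

For the lower bound, consider an added node $v$ that starts within distance $\log\ell$ of the point opposite $u(0)$. Since $T_0=o(\ell^2)$, w.h.p.\ $v$ stays at distance $(1-o(1))L$ from $u(0)$ up to time $T=(1-\epsilon)T_0$. Lemma~\ref{lem:count} holds on the torus if its Gaussian factor is summed over the lifts of $v(t)$. For $t\le T$ this sum is at most $C\exp(-(1-o(1))L^2/2T)$. So the probability that $v$ is reached by time $T$ is at most
$$CT^hL^{-(2h-o(1))/(1-\epsilon)}+o(1)\to0.$$
The number of nodes that start in this ball is Poisson with mean tending to infinity. By the Mecke formula and Markov's inequality, w.h.p.\ only a vanishing fraction of them are reached by time $T$. This completes the proof.

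\section{Some open questions}

\begin{enumerate}
\item Let $k=d/2\ge2$. Does $T_k/L^2$ have a limiting distribution? We expect a polynomial tail here, with an exponent that depends on $\lambda$.
\item Let $k=\kappa L$. Does $T_k/L$ converge? By Theorem~\ref{thm:delay}, the limit would be asymptotic to $1/(4s^2\kappa\log(1/\kappa))$ as $\kappa\to0$. This is the regime in which the percolation threshold should become visible.
\item Flooding with a hop counter makes many copies of the message. What is the least delay of a protocol that does not know the future and may make only $k$ transmissions in total?
\item How do the results change if the nodes make heavy-tailed jumps, or interact with one another?
\end{enumerate}

\appendix
\section{Standard estimates}

\begin{lemma}[Maximal inequality]\label{lem:gauss}
A walk $W$ started at the origin satisfies $\pr{\max_{i\le t}|W_i|\ge x}\le2d\exp(-x^2/2dt)$.
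\end{lemma}

\begin{lemma}[Entropy inequality]\label{lem:ent}
For probability measures $P,Q$ and an event $F$,
$$Q(F)\log\frac1{P(F)}\le\int\log\frac{dQ}{dP}\,dQ+\log2.$$
\end{lemma}

\begin{lemma}[Oriented percolation]\label{lem:op}
Let each site of Section~\ref{sec:delay} other than $(0,0)$ be open independently with probability $p$. As $p\to1$, the probability that an oriented path of open sites leads from $(0,0)$ to $(n,0)$ tends to $1$, uniformly in even $n$.
\end{lemma}
\begin{proof}
This is the usual contour argument~\cite{Durrett}. After a rotation the sites form a square, with edges directed up and to the right. If the far corner is not reached, then the boundary of the reached set contains a self-avoiding dual path separating the two corners. It runs from the left or top side to the bottom or right side. If it has $m$ steps, at least half of them go down or to the right. Each such step crosses an edge directed out of the reached set, and the head of that edge is closed. The path therefore determines at least $m/4$ closed sites. It starts within distance $m$ of one of the two corners, so there are at most $Cm3^m$ such paths. Now sum $Cm3^m(1-p)^{m/4}$ over $m$.
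\end{proof}

\end{document}
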